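\documentclass[preprint,aps,amsmath,amssymb,prl]{revtex4}

\begin{document}

\title{Robust Boolean Chaos and Hyperchaos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that autonomous Boolean networks with history-dependent delays are chaotic on open sets of delays and initial conditions.
The result covers every strongly connected network that contains an {\sc xor} gate, and it requires only that the delay increase with pulse width somewhere, however weakly.
Changing the delays gives the same network any prescribed number of positive Lyapunov exponents.
We compute the sum of these exponents and obtain a matching lower bound on the entropy of the switching sequence.
The three-node network in which Boolean chaos was discovered is a special case.
\end{abstract}

\maketitle

One {\sc xor} gate is enough to make a strongly connected network of unclocked logic gates chaotic, provided that its delays are chosen suitably. We prove this for the model that Zhang \emph{et al.}\ \cite{Zhang} built from measurements of their electronic circuit. They found one positive Lyapunov exponent in one network, by experiment and simulation, and conjectured that many other networks are chaotic. We establish a precise form of that conjecture within their model. We also show that a fixed network can have arbitrarily many positive exponents, and that the chaos survives all small changes of the delays.

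The mechanism uses two feedback loops. When two transitions reach an {\sc xor} gate almost together, the gate emits a pulse whose width is the absolute value of their time difference, which folds the state space. The history dependence of the next link stretches this width. The loops then return the two edges of the pulse to the gate and discard all surplus transitions. If the longer loop stores $m$ edges, the result is a bounded map that expands $m$ directions.

Boolean networks with continuous time and ideal gates were introduced by Dee, Ghil, and Mullhaupt \cite{Dee,Ghil}, who found that the switching rate can grow without bound. Real gates reject short pulses and change their delay after a recent transition, an effect known as degradation \cite{Bellido}. The work closest to ours is that of Cavalcante \emph{et al.}\ \cite{Cavalcante}. They proved that an {\sc xor} gate with two self-inputs, constant symmetric delays, and pulse rejection has only periodic attractors. They then showed numerically that degradation produces chaos, both in that circuit and in a pulse-width map for a single loop.

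Later experiments found chaos in other small networks \cite{Rosin} and used it to generate random numbers \cite{RNG}. The idea of iterating a tent map on pulse widths appears in the work of Cohen \cite{Cohen}, who did so with dedicated folding and stretching circuits containing hundreds of gates. Proofs of chaos exist for related systems with analog variables, including delay equations with piecewise constant feedback \cite{Heiden} and a four-variable Glass network, where the chaotic set was not shown to attract \cite{Edwards}. For the Boolean model of Ref.~\cite{Zhang}, we know of no earlier proof of chaos and no earlier result on multiple positive exponents.

The model is as follows. Each node instantaneously evaluates a Boolean function that depends on every one of its input links. Self-loops are allowed, and there is at most one link from a given node to another, except in one case noted below. A link has nominal delays $\tau^r$ and $\tau^f$ for rising and falling events, and we call $\tau^f-\tau^r$ its asymmetry. Suppose that an event with nominal delay $\tau$ enters the link at time $t$. Let $t''$ be the output time of the latest earlier event on that link that has not been eliminated. Define
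\begin{equation}
P=t+\tau-t'', \qquad t'=t+\tau+g(P).
\label{eq:link}
\end{equation}
If $P<P_{\min}$, where $P_{\min}>0$, both events are eliminated. Otherwise the new event is scheduled to leave the link at $t'$.

We assume that the degradation law $g$ is continuously differentiable on $[P_{\min},\infty)$, that $g$ and $g'$ vanish at infinity, and that the output width $h(P)=P+g(P)$ is positive. All delays will exceed $P_{\min}$ and $\sup|g|$, which makes the rule causal. A state specifies the output of each link, its scheduled events, and the time of its latest event. We identify states that differ by a shift of time.

Our main result is the following. Suppose that the network is strongly connected and that $g'$ is positive somewhere. Suppose also that some node $v$ computes the {\sc xor} or {\sc xnor} of two of its inputs, for some fixed values of any others. Fix an integer $m\ge1$, a tolerance $\epsilon>0$, and a point $P_*>P_{\min}$ at which the slope $a=g'(P_*)$ satisfies
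\begin{equation}
0<a<(4m+4)^{-2}.
\label{eq:a}
\end{equation}
Such a point exists because $g'$ is continuous and tends to zero. For $m=1$, any $0<a<1$ is allowed. Put $\lambda=\ln(1+a)$.

\emph{There is a nonempty open set of delays, and for each of its members a bounded open set $\mathcal U$ of initial states, such that almost every trajectory from $\mathcal U$ repeats one cycle of switching events forever, with variable timing. The following hold with a constant $C$ independent of the trajectory and of $n$.}
\begin{enumerate}
\item \emph{There are exactly $m$ positive Lyapunov exponents, in the sense that $m$ singular values of the linearized $n$-cycle map grow exponentially with $n$ and all others decay exponentially.}
\item \emph{The product of these $m$ singular values lies between $C^{-1}e^{(\lambda-\epsilon)n}$ and $Ce^{(\lambda+\epsilon)n}$.}
\item \emph{Once per cycle, two inputs of $v$ switch almost together. Let the bit $\sigma_n$ record which is first. If the initial state is uniformly distributed in $\mathcal U$, every word $\sigma_0\ldots\sigma_{n-1}$ has probability at most $Ce^{-(\lambda-\epsilon)n}$.}
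\end{enumerate}
\emph{The same holds for a single {\sc xor} or {\sc xnor} gate with two parallel self-inputs, provided that $h(P_*)<P_{\min}$.}

We begin the proof by selecting two loops. Choose a directed spanning tree rooted at $v$, and add the two links on which $v$ acts as an {\sc xor} or {\sc xnor}. We call these links and the tree links \emph{active}. They contain two loops through $v$, each consisting of a tree path and a final link into $v$. The two paths end at different nodes, so at least one contains a tree link that the other lacks. Call its loop ``loop 2'' and the other ``loop 1.'' Let $k\ge1$ be the number of links in loop 1.

Every inactive link will be held at a constant output, by a choice of delays given below. We choose these constants so that $v$ computes the required function and every other node copies or inverts its tree input. Complementing a signal only exchanges the names $\tau^r$ and $\tau^f$ on the links that carry it. We may therefore assume that all nodes other than $v$ copy. Complementing all signals at once exchanges {\sc xor} and {\sc xnor} at $v$, so we may also assume that its output is
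\begin{equation}
x=y_1\oplus y_2\oplus1,
\label{eq:xnor}
\end{equation}
where $y_1$ and $y_2$ are the outputs of the two loops.

The delays depend on a small time $\delta$ and a large time $M$. We choose $\delta$ first and $M$ afterward. For a network of $\nu$ nodes, set
\begin{equation}
\begin{aligned}
L&=100\nu^2M, & D&=P_*+(k-1)M,\\
T&=3L+D-\delta,\qquad & W&=h(P_*)+(k-1)M.
\end{aligned}
\end{equation}
If $k\ge2$, let $\eta=M/2$. If $k=1$, fix $\eta$ before $\delta$, so small that $0<\eta<h(P_*)$ and $h(P_*+\eta)>h(P_*)$.

Give every tree link the rise delay $2kM$. The first link of loop 1 has asymmetry $P_*$, and each of its other links has asymmetry $M$. Every tree link that branches off from a node of loop 1, including $v$, has asymmetry $-kM$. The remaining tree links are symmetric. The two final links take up the rest of the following total delays:
\begin{equation}
\begin{array}{lll}
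\text{loop 1:}\quad & \tau^r=L, & \tau^f=L+D,\\
\text{loop 2:}\quad & \tau^r=mT-L-W,\quad & \tau^f=mT-L+\eta.
\end{array}
\label{eq:totals}
\end{equation}
For large $M$, every tree path has delay less than $L/10$, so the final links carry most of each total.

These delays support the cycle in Table~\ref{tab:cycle}. We verify it assuming that the timing errors are $O(\delta)$, and later prove that they remain so. Suppose that $y_1$ falls and $y_2$ rises near time 0, with time difference $w\ne0$, and that $y_2$ falls near $L+\eta$. By Eq.~(\ref{eq:xnor}), $x$ has a narrow pulse $N$ of width $|w|$, whichever input switches first. Loop 1 returns $N$ as a pulse on $[L,L+W]$. This creates a pulse $A$ on $[L,L+\eta]$ and starts a pulse $B$ at $L+W$. The rise of $A$ returns through loop 1 at $2L$ and ends $B$.

\begin{table}
\begin{tabular}{|c|l|}
\hline
Signal & High during\\
\hline
$x$ & $N$ near $0$;\quad $A=[L,\,L+\eta]$;\quad $B=[L+W,\,2L]$\\
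$y_1$ & $[L,\,L+W]$;\quad $[2L,\,T]$\\
$y_2$ & $[0,\,L+\eta]$\\
\hline
\end{tabular}
\caption{\label{tab:cycle} Nominal timing of one cycle. The fall of $y_1$ and the next rise of $y_2$ nearly coincide at time $T$.}
\end{table}

\begin{table}
\begin{tabular}{|l|l|}
\hline
Event & $P$ on link $j$ of loop 1\\
\hline
fall of $N$, $j=1$ & $P_*+|w|$\\
fall of $N$, $j\ge2$ & $h(P_*)+(j-1)M$\\
fall of $A$ & $\eta+P_*+(j-1)M$\\
rise of $B$, $k\ge2$ & $g(P_*)+(k-j-\frac12)M$\\
rise of $B$, $k=1$ & $h(P_*)-h(P_*+\eta)$\\
rises of $N$ and $A$, fall of $B$ & greater than $L/2$\\
\hline
\end{tabular}
\caption{\label{tab:P} Values of $P$, up to errors that vanish as $\delta\to0$ and $M\to\infty$.}
\end{table}

Table~\ref{tab:P} follows these pulses around loop 1. Its entries come from adding the accumulated asymmetry to the width of a pulse, or subtracting it from the width of a gap. For example, when $k\ge2$, the rise of $B$ on link $j$ has $P=W-\eta-P_*-(j-1)M$. The only entry below $P_{\min}$ is the rise of $B$ on the final link, where $P<0$. That event is eliminated together with the fall of $A$. Loop 1 therefore transmits $N$ and merges $A$ with $B$. The merged pulse occupies $[2L,T+\delta]$, as required for $y_1$.

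At every node of loop 1, the pulses $N$ and $A$ are narrower than $kM$. Each tree link that branches off therefore eliminates both and transmits only $B$. Downstream of such a link there is one pulse per cycle, and every $P$ exceeds $L/2$. By Eq.~(\ref{eq:totals}), loop 2 returns $B$ on $[mT,\,mT+L+\eta]$. This is the required $y_2$ pulse, $m$ cycles later.

For the gate with two parallel self-inputs, $k=1$ and loop 2 is a single link of asymmetry $h(P_*)+\eta$. On this link the falls of $N$ and $A$ have $P\approx h(P_*)+\eta$ and $P\approx h(P_*)+2\eta$. Both are below $P_{\min}$ for small $\eta$, by the additional hypothesis. Again only $B$ passes, and the rest of the proof is unchanged.

Every node thus rises and falls in every cycle. An inactive link with $\tau^f=L$ and $\tau^r=L+2T$ eliminates each rise together with the next fall, so its output stays at 0. Exchanging the two delays holds it at 1. We start such a link at its prescribed value, with one pending event if its input disagrees with that value. It never emits an event, and we omit it from the state.

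We now derive the return map. Write the three arrival times that drive cycle $n$ as
\[
nT+\alpha_n\ \ (y_1\text{ falls}),\qquad nT+\beta_n\ \ (y_2\text{ rises}),\qquad nT+L+\eta+\phi_n\ \ (y_2\text{ falls}).
\]
At a time $L/2$ before the first of these, all earlier pulses have cleared the tree links. The state then consists of
\begin{equation}
u_n=(\alpha_n,\beta_n,\ldots,\beta_{n+m-1})
\end{equation}
and a vector $z_n$. The latter contains $\phi_n,\ldots,\phi_{n+m-1}$ and the offset, from its nominal time, of the last output of each tree link.

Define the \emph{spread} of a vector as its largest entry minus its smallest. Let $\mathcal K$ be the set of states $(u,z)$ with spread at most $(12m+10)\delta$. The verification above applies throughout $\mathcal K$ for small $\delta$ and large $M$. The sign of $w_n=\beta_n-\alpha_n$ is the bit $\sigma_n$, and it divides $\mathcal K$ into two convex halves.

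Apart from the fall of $N$ on the first link, every surviving event has $P\ge M/4$, and the number of events per cycle does not depend on $M$. The rise of $N$ is the ancestor of the rise of $A$, and hence of the fall of $B$. The fall of $N$ is the ancestor of the rise of $B$. Following these events through Eq.~(\ref{eq:link}) gives
\begin{equation}
\begin{aligned}
\alpha_{n+1}&=\min(\alpha_n,\beta_n)+\delta+o(1),\\
\beta_{n+m}&=\max(\alpha_n,\beta_n)+g(P_*+|w_n|)-g(P_*)+o(1).
\end{aligned}
\label{eq:map}
\end{equation}
The offset $\phi_{n+m}$ and the new offsets of all tree links descend from the fall of $B$, so each equals $\min(\alpha_n,\beta_n)+o(1)$. Here $o(1)$ denotes a function of the state that tends to zero with its first derivatives as $M\to\infty$, uniformly on each half of $\mathcal K$. For $m=1$, Eq.~(\ref{eq:map}) is close to the tent map $w_{n+1}=(1+a)|w_n|-\delta$.

We next show that the timing errors remain small. Let $\mathcal U$ be the set of states with spread less than $\delta$. First drop the $g$ terms and the $o(1)$ terms from Eq.~(\ref{eq:map}). Let $p$ and $q$ be the smallest and largest entries of $u_0$, and put $\ell=2m+2$.

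No entry ever falls below $p$. Hence $\beta_{j+m}\ge\alpha_j\ge p+\delta$ for $j\ge1$, and all entries are at least $p+\delta$ after $m+1$ steps. Repeating this argument, all entries are at least $p+2\delta$ after $\ell$ steps.

For the upper bound, $\alpha_j\le\beta_{j-1}+\delta\le q+\delta$ when $1\le j\le m$. By step $m$ the smallest initial entry has taken part in a comparison, and $\alpha$ grows by at most $\delta$ per step. Thus $\alpha_j\le p+j\delta$ for $j\ge m$. Each new $\beta$ equals an earlier entry, so no entry exceeds $\max(q+\delta,\,p+\ell\delta)$ after $\ell$ steps. The spread $s_n$ of $u_n$ therefore obeys
\begin{equation}
s_{\ell}\le\max(s_0-\delta,\;2m\delta).
\label{eq:spread}
\end{equation}

Now restore the omitted terms. While $s_n\le2\ell\delta$, they change each entry by at most some $\kappa<\delta/(2\ell)$. This follows from Eq.~(\ref{eq:a}), which reads $2\ell a<1/(2\ell)$, when $\delta$ is small and $M$ is large. One step then increases the spread by at most $\delta+2\kappa$. Starting from $s_0\le(2m+1)\delta$, it stays below $(2m+1)\delta+\ell\delta+\delta=2\ell\delta$ for $\ell$ steps. The simplified map does not increase distances in the maximum norm, so the accumulated error in each entry is at most $\ell\kappa$. Equation~(\ref{eq:spread}) gives
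\begin{equation}
s_\ell\le2m\delta+2\ell\kappa<(2m+1)\delta,
\end{equation}
and the argument repeats.

For $m=1$ and general $a<1$, choose $a<a'<1$ and $\delta<R<\min(2\delta,\delta/a')$. If $|w_n|\le R$, then $w_{n+1}$ lies between $-\delta+o(1)$ and $(1+a')R-\delta+o(1)$. Hence $|w_{n+1}|<R$.

In both cases, each entry of $u_{n+1}$ is within $2\delta$ of an entry of $u_n$. Each entry of $z_n$ is within $\delta$ of an entry of $u_{n-j}$ for some $0\le j\le m$. It is therefore within $(4m+4)\delta+2m\delta+\delta$ of every entry of $u_n$, and the full state lies in $\mathcal K$. By induction, a trajectory from $\mathcal U$ follows the cycle forever unless some $w_n$ is exactly zero.

To find the Lyapunov exponents, we first linearize Eq.~(\ref{eq:map}) without the $o(1)$ terms and with $g'=a$. Let $\xi_-$ and $\xi_+$ be the perturbations of the earlier and later of $\alpha_n,\beta_n$. The perturbations of $\alpha_{n+1}$ and $\beta_{n+m}$ are $\xi_\alpha=\xi_-$ and $\xi_\beta=(1+a)\xi_+-a\xi_-$. This step has determinant $\pm(1+a)$, and its inverse is an average:
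\begin{equation}
\xi_-=\xi_\alpha,\qquad \xi_+=\frac{\xi_\beta+a\,\xi_\alpha}{1+a}.
\label{eq:back}
\end{equation}
Both averages give weight at least $a/(1+a)$ to $\xi_\alpha$. After $m$ backward steps, every entry of the perturbation of $u_n$ is an average of those of $u_{n+m}$, with weight at least $\theta=[a/(1+a)]^m$ on $\alpha_{n+m}$. This common contribution cancels from the spread, as in Doeblin's argument for Markov chains \cite{Seneta}. Thus $m$ forward steps multiply the spread of every perturbation by at least
\begin{equation}
\Lambda=(1-\theta)^{-1}>1,
\end{equation}
whatever the sequence of bits $\sigma_n$.

A standard invariant-cone argument \cite{Katok} carries this over to the full map. Remove the time shift by measuring all offsets from $\alpha_n$. This leaves coordinates $U\in\mathbb R^m$ from $u$ and $Z$ from $z$, and we use the same letters for tangent vectors. Let $|U|$ be the spread. In the simplified linearization, $U$ evolves independently of $Z$, and the initial $Z$ is forgotten after $m$ steps. Each of the $2^m$ possible $m$-step matrices therefore has the form
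\begin{equation}
\begin{pmatrix}F&0\\G&0\end{pmatrix},\qquad |FU|\ge\Lambda|U|,\qquad |\det F|=(1+a)^m.
\end{equation}
Scale the norm of $Z$ so that $\|G\|\le\frac12$ for all of them.

For small $\delta$ and large $M$, each block of the true $m$-step derivative differs from the corresponding block above by at most $\rho$, where $\rho$ is as small as we wish. Take $\rho<\frac18$ and $\Lambda-2\rho>1$. The image $(U',Z')$ of a tangent vector satisfies
\begin{equation}
|U'|\ge(\Lambda-\rho)|U|-\rho|Z|,\qquad |Z'|\le(\tfrac12+\rho)|U|+\rho|Z|.
\label{eq:cone}
\end{equation}
It follows that the cone $|Z|\le|U|$ is invariant and that $|U'|\ge(\Lambda-2\rho)|U|$ inside it. If instead the image has $|U'|\le|Z'|$, Eq.~(\ref{eq:cone}) gives $|U|\le4\rho|Z|$ and then $|Z'|\le4\rho|Z|$.

Let $n$ be a multiple of $m$. The $m$-dimensional plane $Z=0$ is expanded by at least $(\Lambda-2\rho)^{n/m}$. The vectors whose image has $U=0$ at step $n$ form a complementary subspace. Their images after each block of $m$ steps satisfy $|U|\le|Z|$, because the cone is invariant and expanded. They are therefore contracted by at least $(4\rho)^{n/m}$. The min-max characterization of singular values now proves statement 1.

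The two subspaces are uniformly transverse, since the second lies in $|U|\le4\rho|Z|$. Up to a bounded factor, the product of the $m$ largest singular values is therefore the volume growth of the plane $Z=0$. The images of this plane are graphs over $U$ with slope at most 1. Each block of $m$ steps multiplies their projected volume by $(1+a)^m[1+O(\rho)]$. For small enough $\rho$,
\begin{equation}
e^{(\lambda-\epsilon)n}\le\left|\det\frac{\partial U_n}{\partial U_0}\right|\le e^{(\lambda+\epsilon)n},
\label{eq:det}
\end{equation}
which proves statement 2. Values of $n$ between multiples of $m$ affect only the constants.

The derivative $\partial U_n/\partial U_0$ is also nonsingular at those intermediate steps, since it is obtained by applying small perturbations of fewer than $m$ invertible matrices. Because $w_n$ is a component of $U_n$, the initial states whose first exact tie occurs at step $n$ form a set of measure zero. Almost every trajectory thus avoids ties altogether.

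To bound the entropy, fix $Z_0$ and a word of length $n$, with $n$ a multiple of $m$. Two trajectories that produce this word lie in the same convex half of $\mathcal K$ at every step. Their difference is propagated by averages of the derivative over segments in that half, so it also obeys Eq.~(\ref{eq:cone}). Hence $U_0\mapsto U_n$ is one-to-one on the set of initial states with this word and this $Z_0$. Its image is bounded independently of $n$. By Eq.~(\ref{eq:det}), the set has volume at most a constant times $e^{-(\lambda-\epsilon)n}$. Integrating over $Z_0$ proves statement 3. In particular, for $\epsilon<\lambda$, the sequence $\sigma_n$ is almost surely not eventually periodic.

Finally, fix $\delta$ and $M$. A small change of the delays changes the return map and its derivative uniformly little on each half of $\mathcal K$. All the inequalities used above hold with a margin, so they persist on an open set of delays. This completes the proof.

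The condition on $g$ is sharp among laws for which the output width $h$ is nondecreasing. If such a law has $g'\le0$ everywhere, then $-1\le g'\le0$, and Eq.~(\ref{eq:link}) gives
\begin{equation}
dt'=(1+g')\,dt-g'\,dt''.
\end{equation}
Each new timing perturbation is an average of earlier ones, so no network has a positive exponent. Cavalcante \emph{et al.}\ made this observation for $g=0$ \cite{Cavalcante}. In contrast, our result applies to an increasing exponential law of the type proposed in Ref.~\cite{Bellido}, no matter how small its amplitude.

The law measured by Zhang \emph{et al.}\ is
\begin{equation}
g(P)=1.28\,e^{-1.4P}\cos(4.8P+0.062),\qquad P_{\min}=0.48,
\end{equation}
with times in ns (we read their frequency unit as rad/ns). Its slope crosses zero from below at $P\approx0.58$, where $h\approx0.04<P_{\min}$. Points just beyond this crossing satisfy our hypotheses for any $m$. The result therefore applies to their three-node network, with the loops $1\to2\to1$ and $1\to3\to1$ active. It also applies to the single-gate circuit of Ref.~\cite{Cavalcante}, for which the construction leaves no link inactive. For $m=1$ we may take $P_*=0.62$, where $a\approx0.48$ and $h\approx0.09$. The exponent then approaches $\ln1.48\approx0.39$ per cycle. In the single-gate circuit, this requires asymmetries of only $0.62$ ns and about $0.1$ ns, however long the delays are.

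We have not proved chaos at the particular delays of the experiment. Our open sets involve long delays and unequal rise and fall times, and in a general network they hold the surplus links at constant values. The fold also relies on the ideal {\sc xor} node of the model, which emits arbitrarily narrow pulses for the next link to widen. A node with its own rejection threshold would change the dynamics in a thin layer around $w=0$, and our proof does not cover trajectories that enter that layer.

In summary, we have proved that every strongly connected network containing an {\sc xor} gate supports robust Boolean chaos, with any number of positive Lyapunov exponents and a positive entropy rate. Among strongly connected networks of {\sc xor} and {\sc xnor} gates, the only topology left out is the single ring. It remains to determine whether similar results hold for symmetric delays and for networks built only from {\sc and}, {\sc or}, and {\sc not} gates.

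\begin{thebibliography}{99}

\bibitem{Zhang} R. Zhang, H. L. D. de S. Cavalcante, Z. Gao, D. J. Gauthier, J. E. S. Socolar, M. M. Adams, and D. P. Lathrop, Phys. Rev. E \textbf{80}, 045202(R) (2009); arXiv:0906.4124.

\bibitem{Dee} D. Dee and M. Ghil, SIAM J. Appl. Math. \textbf{44}, 111 (1984).

\bibitem{Ghil} M. Ghil and A. Mullhaupt, J. Stat. Phys. \textbf{41}, 125 (1985).

\bibitem{Bellido} M. J. Bellido-D\'iaz \emph{et al.}, IEE Proc. Circuits Devices Syst. \textbf{147}, 107 (2000).

\bibitem{Cavalcante} H. L. D. de S. Cavalcante, D. J. Gauthier, J. E. S. Socolar, and R. Zhang, Phil. Trans. R. Soc. A \textbf{368}, 495 (2010); arXiv:0909.2269.

\bibitem{Rosin} D. P. Rosin, D. Rontani, D. J. Gauthier, and E. Sch\"oll, Chaos \textbf{23}, 025102 (2013); arXiv:1302.1375.

\bibitem{RNG} D. P. Rosin, D. Rontani, and D. J. Gauthier, Phys. Rev. E \textbf{87}, 040902(R) (2013).

\bibitem{Cohen} S. D. Cohen, \emph{Structured scale-dependence in the Lyapunov exponent of a Boolean chaotic map}, arXiv:1412.1036.

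\bibitem{Heiden} U. an der Heiden and M. C. Mackey, J. Math. Biol. \textbf{16}, 75 (1982).

\bibitem{Edwards} R. Edwards, \emph{Chaos in a continuous-time Boolean network}, arXiv:1905.03407.

\bibitem{Seneta} E. Seneta, \emph{Non-negative Matrices and Markov Chains} (Springer, New York, 1981).

\bibitem{Katok} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems} (Cambridge University Press, Cambridge, 1995).

\end{thebibliography}

\end{document}
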